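\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}

\newcommand{\un}{\hat 1}
\newcommand{\zero}{\hat 0}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\Pl}{\mathcal P}
\newcommand{\No}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Co}{\mathrm H^{\bullet}}
\newcommand{\FY}{\mathrm{FY}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gldim}{gldim}
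\DeclareMathOperator{\Ann}{Ann}

\title{Koszulness of generalized Chow rings is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether the cohomology algebra of a De Concini--Procesi wonderful compactification is Koszul. This holds over every field and in every fixed dimension at least $4$, even for minimal building sets of hyperplane arrangements defined over $\Q$. Koszul Feichtner--Yuzvinsky algebras therefore admit no effective classification. The proof rests on a criterion which reduces the Koszulness of certain wonderful fourfolds to the global dimension of a holonomy algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Feichtner and Yuzvinsky \cite{FY} attach a graded commutative ring $\FY(\LL,\G)$ to a geometric lattice $\LL$ with a building set $\G$. When $\LL$ comes from a complex hyperplane arrangement, this generalized Chow ring is the cohomology of a wonderful compactification in the sense of De Concini and Procesi \cite{DP}. Such a variety is formal. If its cohomology is Koszul, then its rational homotopy Lie algebra is obtained by quadratic duality \cite{Berglund}. One would therefore like to know which of these rings are Koszul.

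Dotsenko \cite{Dotsenko} proved Koszulness for $\overline{\mathcal M}_{0,n}$, and conjectured that the cohomology of a wonderful compactification is Koszul as soon as it is quadratic. Mastroeni and McCullough \cite{MM} proved it for the maximal building set of any geometric lattice. Coron \cite{Coron} found quadratic Gr\"obner bases for supersolvable built lattices, including the minimal building set $\G_{\min}$ of a supersolvable lattice, and discussed the problem of classifying all Koszul Feichtner--Yuzvinsky algebras. Since then Coron, Ferroni and Li \cite{CFL} have found a quadratic example which is not Koszul, and Xiong \cite{Xiong} has given combinatorial and numerical necessary conditions for Koszulness. The parallel problem for Orlik--Solomon algebras also goes beyond supersolvability, by work of Le, Lowen and McCullough \cite{LLM}.

We show that the classification problem has no effective solution.

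\begin{theo}\label{main}
Fix $d\geq4$. From an instance of Post's correspondence problem one can compute an irreducible essential hyperplane arrangement in $\PP^d$, defined over $\Q$, whose lattice $\LL$ has the following properties.
\begin{itemize}
\item If the instance has no solution, $\FY(\LL,\G_{\min})\otimes\kk$ is Koszul for every field $\kk$.
\item If the instance has a solution, $\FY(\LL,\G_{\min})\otimes\kk$ is Koszul for no field $\kk$.
\end{itemize}
In particular, no algorithm decides whether the cohomology of a $d$-dimensional minimal wonderful compactification is Koszul.
\end{theo}

Thus Dotsenko's conjecture cannot be repaired by adding conditions that can be tested on the built lattice. The theorem also limits the methods by which Koszulness can be proved or disproved.

\begin{coro}\label{cor}
Consider the minimal wonderful compactifications $X$ of irreducible essential arrangements in $\PP^4$ defined over $\Q$, and their algebras $\Co(X;\Q)$.
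\begin{enumerate}
\item For those algebras which are not Koszul, the weight of the first non-linear syzygy of $\Q$ is not bounded by any computable function of the number of hyperplanes.
\item Every recursively enumerable sufficient condition for Koszulness misses one of these Koszul algebras. If ZFC is consistent, one of them is Koszul but cannot be proved Koszul in ZFC.
\item No algorithm decides whether $\pi_*(X)\otimes\Q$ is generated by $\pi_2(X)$ under Whitehead products.
\end{enumerate}
\end{coro}

The main step is an exact criterion for Koszulness, which involves planes in $\PP^4$. Given a finite family of planes $\Pi_i$, we call a point a \emph{node} $\{i,j\}$ if it lies only on $\Pi_i$ and $\Pi_j$ and is their whole intersection. We call it a \emph{fork} $(i,j;l)$ if it lies only on $\Pi_i,\Pi_j,\Pi_l$, the planes $\Pi_i$ and $\Pi_j$ share a line, and $\Pi_l$ meets each of them in this point alone. We then say that $i$ and $j$ are \emph{twins}.

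\begin{madef}\label{marked}
A \emph{marked configuration} is a nonempty finite set $\Pl$ of planes in $\PP^4(\mathbb C)$, together with a choice of some of its nodes and forks. We require that every plane contain a marked point, and that the graph on $\Pl$ whose edges are the marked nodes have no triangle. Its \emph{holonomy algebra} is
\[
B=\kk\langle t_i,\ i\in\Pl\rangle\Big/\left(\begin{array}{ll}
{[t_i,t_j]}&\text{for each marked node }\{i,j\}\\
{[t_l,t_i+t_j]}&\text{for each marked fork }(i,j;l)
\end{array}\right).
\]
\end{madef}

\begin{theo}\label{criterion}
For every marked configuration there is an irreducible essential hyperplane arrangement in $\PP^4$, with lattice $\LL$, such that for every field $\kk$
\[
\FY(\LL,\G_{\min})\otimes\kk\ \text{ is Koszul}\quad\Longleftrightarrow\quad \gldim B\leq2.
\]
If the configuration is defined over $\Q$, such an arrangement can be computed and is defined over $\Q$.
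\end{theo}

For arbitrary finitely presented graded algebras, undecidability results of this kind go back to Anick \cite{Anick}, and our use of semidirect products of free algebras follows that tradition. Roos \cite{Roos} showed that a commutative quadratic algebra can fail to be Koszul arbitrarily late. These constructions choose their relations freely, whereas the relations of $\FY(\LL,\G_{\min})$ are dictated by a lattice, here of rank $5$. The algebra $B$ is modelled on Kohno's holonomy Lie algebra \cite{Kohno}, whose role for subspaces of higher codimension was studied in \cite{CCX}.

Section~\ref{secpre} collects the algebraic and geometric tools. Section~\ref{secmain} proves Theorem~\ref{criterion}. Section~\ref{secpost} encodes Post's problem in marked configurations and deduces Theorem~\ref{main}. Section~\ref{secfurther} proves Corollary~\ref{cor} and discusses the limits of the construction.

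\section{Preliminaries}\label{secpre}

We fix a field $\kk$, in which all cohomology is taken. Algebras are connected, of finite type and graded by \emph{weight}. The weight of a cohomology class is half its degree, and $N(-1)_j=N_{j-1}$. We use the basic theory of quadratic duality \cite{PoPo}, and the formula
\[
1/\Hilb_A=\sum_{i,j}(-1)^i\dim\Tor_i^A(\kk,\kk)_j\,t^j.
\]
We abbreviate $\Tor^A(\kk,\kk)$ to $\Tor^A$.

\subsection{Koszul algebras and retracts}

Let $A$ be a commutative algebra generated in weight $1$. A graded module $N$ is \emph{$n$-linear} if $\Tor^A_i(N,\kk)_j=0$ for all $j\leq n$ and $i\neq j$. The algebra is \emph{$n$-Koszul} if $\kk$ is $n$-linear, and \emph{Koszul} if this holds for all $n$. A \emph{retract} of $A$ is a graded quotient algebra $A\to A'$ which has a section as a graded algebra.

\begin{madef}
The \emph{elementary} $A$-modules form the smallest class which contains the retracts of $A$, is closed under extensions, and contains the cokernel of every injection $N'(-1)\to N$ with $N,N'$ in the class.
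\end{madef}

An elementary module over a retract of $A$ is elementary over $A$. The next lemma is a variant of the method of Koszul filtrations \cite{CTV}, which was applied to Chow rings in \cite{MM}.

\begin{lemma}\label{transfer}
Let $J\subset A$ be an ideal such that $J(1)$ is elementary. Then $A$ is Koszul if and only if $C=A/J$ is Koszul.
\end{lemma}

\begin{proof}
For a retract $A'$ we have Herzog's formula \cite{Herzog}
\[
\Tor^A\simeq\Tor^A(\kk,A')\otimes\Tor^{A'},
\]
which respects both gradings. Indeed, $\kk\otimes^{\mathbf L}_AA'$ is quasi-isomorphic to a complex of trivial modules over $A$, hence also over $A'$ by restriction along the section; now apply $-\otimes^{\mathbf L}_{A'}\kk$.

Suppose that $A$ is $n$-Koszul. By this formula its retracts are $n$-linear. By the long exact sequences, so are all elementary modules. Hence $C$ is $(n+1)$-linear. In weights at most $n+1$, the change of rings spectral sequence therefore reads
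\[
\Tor^C_p\otimes\Tor^A_q(\kk,C)_q\Longrightarrow\Tor^A_{p+q}.
\]
If $C$ is Koszul, this shows that $A$ is $(n+1)$-Koszul, and so $A$ is Koszul by induction. If $A$ is Koszul, then $C$ has a linear resolution over $A$, so it is Koszul \cite[Ch.~2, Cor.~5.4]{PoPo}.
\end{proof}

\subsection{Amalgams of Hopf algebras}

Our Hopf algebras are generated by primitive elements. Brackets and tensor products follow the sign rule for the weight, so that $[a,b]=ab+ba$ in weight $1$. We write $\kk[g]$ for the free algebra on one generator, of either parity.

A connected Hopf algebra is free over each Hopf subalgebra \cite{MiMo}, so passing to a Hopf subalgebra cannot increase the global dimension. An algebra of global dimension at most $1$ is free on any minimal homogeneous generating set. We also need the following classical result; see \cite[Ch.~5]{Lemaire} or \cite[\S5.1]{Cai}.

\begin{prop}\label{MV}
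Let $M_0\to M_1$ and $M_0\to M_2$ be injective maps of connected Hopf algebras, and let $M$ be their pushout. Then $M_1$ and $M_2$ embed in $M$, and there is a weight-preserving exact sequence
\[
\cdots\to\Tor_n^{M_0}\to\Tor_n^{M_1}\oplus\Tor_n^{M_2}\to\Tor_n^{M}\to\Tor_{n-1}^{M_0}\to\cdots.
\]
In particular $1/\Hilb_M=1/\Hilb_{M_1}+1/\Hilb_{M_2}-1/\Hilb_{M_0}$.
\end{prop}

\subsection{The Feichtner--Yuzvinsky rings}

Let $\LL$ be a geometric lattice. Its minimal building set $\G_{\min}$ consists of the \emph{irreducible} elements, namely the $G\neq\zero$ for which $[\zero,G]$ is not a nontrivial product. The ring $\FY(\LL,\G_{\min})$ has generators $x_G$ of weight $1$, for $G\in\G_{\min}$. Put $h_G=\sum_{G'\geq G}x_{G'}$. The relations are $h_G=0$ for atoms $G$, and $\prod_{G\in S}x_G=0$ for each antichain $S$ of at least two elements whose join is in $\G_{\min}$. By \cite{FY} they imply
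\begin{equation}\label{FYrel}
h_G^{\rk G}=0,\qquad x_{G'}h_G^{\rk G-\rk G'}=0\quad(G'<G).
\end{equation}
By \cite[Theorem 2.9]{PaPe}, the same ring is presented by the generators $h_G$, the relations $h_G=0$ for atoms, and the relations
\begin{equation}\label{hrel}
\prod_{G'\in S}(h_G-h_{G'})=0\qquad\text{for antichains $S\subset\G_{\min}$ with join $G\in\G_{\min}$.}
\end{equation}

\begin{lemma}\label{grading}
The algebra $A=\FY(\LL,\G_{\min})\otimes\kk$ has a decomposition $A=\bigoplus_{F\in\LL}A_F$ with $h_G\in A_G$ and $A_FA_{F'}\subset A_{F\vee F'}$. The subalgebra $A_{\leq F}=\bigoplus_{F'\leq F}A_{F'}$ is a retract of $A$, and it is the Feichtner--Yuzvinsky algebra of $[\zero,F]$. If $F$ is irreducible then $A_F=h_FA_{\leq F}$.
\end{lemma}

\begin{proof}
Assign to a monomial in the $h_G$ the join of its indices. The second presentation is homogeneous for this grading. Setting $h_G=0$ for $G\nleq F$ gives the retraction and leaves the presentation for $[\zero,F]$. Finally, consider a monomial with irreducible join $F$ which does not involve $h_F$. Its maximal indices form an antichain with join $F$, so \eqref{hrel} puts it in $h_FA_{\leq F}$.
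\end{proof}

\subsection{Wonderful models of planes}\label{models}

Let $\A$ be a finite set of planes in $\PP=\PP^4(\mathbb C)$ and let $\No$ be a set of nodes of $\A$. Let $\F$ be the lattice of intersections of these planes, including $\zero=\PP$ and $\un=\emptyset$, ordered by reverse inclusion. Then $\G=\F\setminus(\No\cup\{\PP\})$ is a building set of subspaces in the sense of \cite{DP}.

For $F\in\G$ let $\PP/F$ be the target of the linear projection from $F$. Let $X_F$ be the closure of the image of the rational map
\[
\PP\dashrightarrow\prod_{F'\in\G,\ F'\leq F}\PP/F'.
\]
We put $X=X_\emptyset$. There are projections $X_F\to X_{F'}$ for $F'\leq F$. We use the following standard properties \cite{DP}.
\begin{itemize}
\item The variety $X_F$ is obtained from $\PP/F$ by blowing up the strict transforms of the subspaces $F'/F$, for $F'<F$ in $\G$, in order of increasing dimension. Let $D_{F'}$ denote the resulting divisors.
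\item If $F',F''$ are incomparable and $F'\cap F''\notin\No$, then $D_{F'}$ and $D_{F''}$ are disjoint.
\item If $F'/F$ is a point or a line, the projections identify $D_{F'}$ with $X_{F'}\times(F'/F)$.
\item If a hyperplane $\HH$ contains $F'\leq F$, the pullback of $\HH/F'$ to $X_F$ is the sum of the strict transform of $\HH/F$ and of the $D_{F''}$ with $F''\subset\HH$ and $F''\not\subset F'$.
\end{itemize}
The passage from subspaces to hyperplanes is a familiar generic lift; compare \cite{CHLSW}.

\begin{lemma}\label{lift}
For each $F\in\G$ choose $\operatorname{codim}F+1$ general hyperplanes containing $F$, where $\operatorname{codim}\emptyset=5$. The irreducible flats of the resulting arrangement are its hyperplanes and the elements of $\G$. Its minimal wonderful compactification is therefore $X$.
\end{lemma}

\begin{proof}
The hyperplanes chosen for $F$ form a circuit spanning the flat $F$, so $F$ is irreducible. By Rado's theorem, general linear forms chosen in prescribed subspaces are dependent only if some subfamily has more members than the dimension of the sum of its subspaces. Hence a circuit spans the sum of its prescribed subspaces, and cuts out an element of $\F$. An irreducible flat of rank at least $2$ is a join of circuits, so it lies in $\F$. It is not in $\No$, because the six hyperplanes through such a node split as a direct sum of two triples.
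\end{proof}

If $\LL$ is the lattice of this arrangement, then $\Co(X)=\FY(\LL,\G_{\min})\otimes\kk$ by \cite{DP,FY}. For $F\in\G$, the class $-h_F$ is the pullback of the hyperplane class of $\PP/F$, and $x_F=[D_F]$ if $F\neq\emptyset$. In Lemma~\ref{grading} only the summands indexed by $\F$ can be nonzero, and $A_{\leq F}=\Co(X_F)$ for $F\in\G$.

\section{The main criterion}\label{secmain}

Fix a marked configuration $\Pl$. We first add planes to it, in such a way that only the flats through marked points matter for Koszulness. We then compare the algebra carried by these flats with $B$.

\subsection{Completing the configuration}

Let $\I$ be the set of intersections of planes of $\Pl$ which contain a marked point. It consists of $\PP$, the planes of $\Pl$, the lines shared by the twins of marked forks, and the marked points.

Choose a hyperplane $\HH$ containing no marked point. Let $\mathcal E$ consist of the lines $\Pi\cap\HH$, for $\Pi\in\Pl$, and of the nonempty intersections of planes of $\Pl$ which are not in $\I$. These are points and lines avoiding the marked points. Choose a point $o$ outside $\HH$, outside the planes of $\Pl$, and outside the spans $\langle F,P\rangle$ with $F\in\mathcal E$ and $P$ marked.

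For each $F\in\mathcal E$ we can now choose a hyperplane through $o$ and $F$ which avoids the marked points. These hyperplanes, together with two general hyperplanes through $o$, will be called \emph{walls}. Let $\A$ consist of $\Pl$ and of the \emph{central} planes
\[
W\cap W',\qquad W\cap\langle o,\Pi\rangle\qquad(W\neq W'\text{ walls},\ \Pi\in\Pl).
\]
Central planes avoid the marked points. So these remain nodes and forks of $\A$, and $\I$ is an order ideal in the lattice $\F$ of $\A$. We apply Subsection~\ref{models} with $\No$ the set of marked nodes, and put $A=\Co(X)$.

\begin{lemma}\label{completion}
The arrangement $\A$ has the following properties.
\begin{enumerate}
\item Every line of $\F$ contained in $\HH$ is disjoint from some plane of $\A$.
\item If $F\in\G$ then $\langle o,F\cap\HH\rangle\in\G$.
\item Let $p\in\F\setminus\I$ be a point. Join two planes through $p$ if they share a line. The resulting graph is connected.
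\end{enumerate}
\end{lemma}

\begin{proof}
A line in $\HH$ lies on at most one central plane, so the lines in (1) have the form $\Pi\cap\HH$ with $\Pi\in\Pl$. They all miss the intersection of the two general walls. In particular $\emptyset$ is an intersection of planes of $\A$.

If $F$ is a plane of $\A$, then $\langle o,F\cap\HH\rangle$ is a central plane, by the choice of the walls. Taking intersections gives (2).

In (3), the point $p$ lies on a central plane or belongs to $\mathcal E$. In both cases it lies on a wall $W$. A plane $\Pi\in\Pl$ through $p$ shares the line $W\cap\Pi$ with the central plane $W\cap\langle o,\Pi\rangle$. If $p\neq o$, all central planes through $p$ contain the line $\langle o,p\rangle$. If $p=o$, any two central planes in the same wall share a line, and $W\cap W'$ lies in both $W$ and $W'$.
\end{proof}

\subsection{Reduction to the marked flats}

All elements of $\F\setminus\I$ are in $\G$. By Lemma~\ref{grading} we may therefore define
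\[
J=(x_F,\ F\in\F\setminus\I)=(h_F,\ F\in\F\setminus\I)=\bigoplus_{F\notin\I}A_F,\qquad C=A/J=\bigoplus_{F\in\I}A_F.
\]
We want to apply Lemma~\ref{transfer} to $J$. We treat the flats contained in $\HH$ together, and the others one at a time.

\begin{lemma}\label{infinity}
Let $F\in\F$ be contained in $\HH$, and let $Y_F\subset X_F$ be the preimage of the affine space $(\PP/F)\setminus(\HH/F)$. The restriction $\Co(X_F)\to\Co(Y_F)$ is onto. Its kernel $J_F$ is generated by the classes of the components of $X_F\setminus Y_F$, and $J_F(1)$ is elementary over $\Co(X_F)$.
\end{lemma}

\begin{proof}
The flat $F$ is a line, a point or empty, and we argue by induction in this order. Note that the statement implies that $\Co(Y_F)$ is elementary.

Let $Z_F\subset X_F$ be the strict transform of $\HH/F$. For $F'\leq F$ in $\G$, the projections from $F'$ and from $\langle o,F'\cap\HH\rangle$ agree on $\HH$, up to a linear identification of their images. By Lemma~\ref{completion}(2), the coordinates indexed by flats through $o$ therefore determine all coordinates on $Z_F$. Since $\HH\to\PP/o$ is an isomorphism, the projection $X_F\to X_{\langle o,F\rangle}$ restricts to an isomorphism on $Z_F$. So $\Co(Z_F)$ is a retract of $\Co(X_F)$.

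The other components of $X_F\setminus Y_F$ are the divisors $D_{F'}=X_{F'}\times(F'/F)$ with $F\subsetneq F'\subset\HH$. Their cohomology algebras are retracts as well. This is clear when $F'/F$ is a point. Otherwise $F=\emptyset$ and $F'$ is a line. Choose a plane $\Theta\in\A$ disjoint from $F'$. Then $X\to X_{F'}\times\PP/\Theta$ restricts to an isomorphism on $D_{F'}$.

Now pass from $X_F$ to $Y_F$ by removing first $Z_F$, then the $D_{F'}$ with $F'$ a line, and then those with $F'$ a point. By the properties listed in Subsection~\ref{models}, the part of $D_{F'}$ removed before its turn is the preimage of $\HH/F'$. So each step removes a smooth closed hypersurface isomorphic to $Z_F$ or to $Y_{F'}\times(F'/F)$. By induction and the preceding paragraphs, its cohomology is a cyclic elementary $\Co(X_F)$-module, concentrated in even degrees.

The variety $Y_F$ has no odd cohomology. Indeed, it is obtained from an affine space by blowing up points, affine lines, and affine planes which have themselves been blown up at points. Working backwards from $Y_F$, we see that no intermediate open set has odd cohomology. All the Gysin sequences are thus short exact. They give the surjectivity, and they filter $J_F(1)$ by the cohomology modules of the removed hypersurfaces, each generated by the class of the corresponding component.
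\end{proof}

\begin{lemma}\label{affine}
If $F\in\F\setminus\I$ is nonempty, then $A_F(1)$ is elementary over $\Co(X_F)$.
\end{lemma}

\begin{proof}
Let $\eta=-h_F$ be the hyperplane class. By Lemma~\ref{grading}, $A_F(1)=\Co(X_F)/\Ann(\eta)$. If $F$ is a plane, this is $\kk$. If $F$ is a line, $X_F$ is a blow-up of $\PP^2$ at a nonempty set of points, and the quotient is the cohomology of a general line. Projection from one of the points shows that it is a retract.

Let $F$ be a point. Then $X_F$ is the blow-up of $\PP^3$ at points $p_1,\dots,p_m$, and then along $n\geq2$ lines. By Lemma~\ref{completion}(3), each line contains one of the points, and we may number the points so that each $p_j$ with $j>1$ shares a line with an earlier one. Write $D_j$ and $E_\ell$ for the exceptional divisors and for their classes.

The algebra $\Co(X_F)$ has dimension $2m+2n+4$. It maps onto the cohomology of the preimage of a general plane, which has dimension $n+3$. By Poincar\'e duality the kernel is $\Ann(\eta)$. So $\dim\Ann(\eta)=2m+n+1$.

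Put $N_j=(D_1,\dots,D_j)\subset\Ann(\eta)$. For $p_j\in\ell$, both $D_jE_\ell$ and $\eta E_\ell$ are the class of a fibre of $E_\ell$. Modulo $N_m$ we therefore have $\eta E_\ell=0$, and $E_\ell^2=-\eta^2$ by \eqref{FYrel}. Moreover $E_\ell E_{\ell'}=0$ for $\ell\neq\ell'$, and the nonzero ideal $N_m$ contains the top class. So $N_m$ has codimension at most $n+3$, and $N_m=\Ann(\eta)$.

The module $(N_j/N_{j-1})(1)$ is a quotient of
\[
T_j=\Co(D_j)\big/\big(E_\ell:\ \ell\text{ contains $p_j$ and an earlier point}\big).
\]
Let $n_j$ be the number of lines whose first point is $p_j$. Since $D_j$ is a plane blown up once for each line through $p_j$, we have $\dim T_1=n_1+3$ and $\dim T_j=n_j+2$ for $j>1$. These numbers add up to $2m+n+1$, so $(N_j/N_{j-1})(1)=T_j$.

Each $T_j$ is elementary. Indeed, $\Co(D_j)$ is a retract of $\Co(X_F)$. The first exceptional class that we kill generates a copy of $\Co(\PP^1)(-1)$, where $\PP^1$ is the exceptional curve. This curve is a retract of $D_j$, being a section of a pencil of lines. Each further exceptional class generates a copy of $\kk(-1)$ in the quotient. It follows that $N_m(1)$ is elementary, and hence so is $\Co(X_F)/N_m$.
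\end{proof}

\begin{prop}\label{reduction}
The algebra $A$ is Koszul if and only if $C$ is Koszul.
\end{prop}

\begin{proof}
The class of $Z_\emptyset$ is $-\sum_{F\subset\HH}x_F$, where $F$ runs through $\F$ and may be empty. By Lemma~\ref{infinity}, we get $J_\emptyset=(x_F,\ F\subset\HH)=\bigoplus_{F\subset\HH}A_F$. The quotient $J/J_\emptyset$ is filtered by the remaining $A_F$ with $F\notin\I$, on each of which $A$ acts through its retract $A_{\leq F}$. By Lemmas~\ref{infinity} and~\ref{affine}, $J(1)$ is elementary. Now apply Lemma~\ref{transfer}.
\end{proof}

\subsection{The quadratic dual of \texorpdfstring{$C$}{C}}

For the rest of this section all nodes and forks are marked. We write $i,j,l$ for planes of $\Pl$, $Q$ for lines of $\I$, and $P$ for forks. The algebra $C$ has generators $x_i,x_Q,x_P$.

The varieties $X_i,X_Q,X_P$ have even Betti numbers $(1,1)$, $(1,3,1)$ and $(1,5,5,1)$. So the summands $A_i,A_Q,A_P$ have Hilbert series $t$, $t+t^2$ and $t+4t^2+t^3$. The summand of a node has series $t^2$.

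In $C$, the product of two generators with incomparable indices vanishes unless these form a node. From \eqref{FYrel} we get $x_Qx_P=0$, then $x_ix_Q=-\sum_{P>Q}x_ix_P$ for $i<Q$, and finally
\[
x_i^2=-\sum_{Q>i}x_Q^2-\sum_{P>i}x_P^2-2\sum_{\substack{P>i\\ i\text{ not a twin in }P}}x_ix_P.
\]
Thus $C_2$ is spanned by the $x_Q^2$, the $x_P^2$, the $x_ix_P$ with $i<P$, and the $x_ix_j$ for nodes. By the dimension count they form a basis. Dualizing the multiplication in this basis, we find that the quadratic dual $R$ of $C$ has generators $z_i,z_Q,z_P$ of weight $1$ and relations
\begin{align}
&[z_i,z_j]=0&&\text{for a node }\{i,j\},\notag\\
&z_Q^2=z_i^2+z_j^2&&\text{for }Q=\Pi_i\cap\Pi_j,\label{RQ}\\
&\left.\begin{aligned}&z_P^2=z_i^2+z_j^2+z_l^2,\quad [z_l,z_P-z_l]=0,\\ &[z_i,z_P-z_Q]=[z_j,z_P-z_Q]=0\end{aligned}\right\}&&\text{for }P=(i,j;l)\text{ on }Q.\label{RP}
\end{align}

Fix a fork $P=(i,j;l)$ on the line $Q$. Let $R_P$ be the algebra on $z_i,z_j,z_l,z_Q,z_P$ with the relations \eqref{RQ} and \eqref{RP} for this $Q$ and $P$. Put $T=z_i^2+z_j^2$ and
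\[
S_P=\kk\langle z_i,z_j,z_l,z_Q\rangle/(z_Q^2-T,\ [z_l,T]).
\]

\begin{lemma}\label{fork}
Both $\Tor^{S_P}$ and $\Tor^{R_P}$ vanish in weights at least $4$, and
\[
1/\Hilb_{S_P}=1-4t+t^2+t^3,\qquad 1/\Hilb_{R_P}=1-5t+5t^2-t^3.
\]
Sending each generator to the generator of the same name defines an injection $S_P\to R_P$.
\end{lemma}

\begin{proof}
Write $a,b,c,q$ for $z_i,z_j,z_l,z_Q$, and put $v=z_P-q$ and $w=z_P-c$. The algebra $S_P$ is the amalgam of $\kk\langle a,b\rangle$, $\kk[q]$ and $\kk[T]\otimes\kk[c]$ over $\kk[T]$. Proposition~\ref{MV} gives the assertions about its Tor and its Hilbert series.

The algebra $R_P$ is the pushout of
\[
M_1=\kk\langle a,b,q,v\rangle/(q^2-a^2-b^2,[v,a],[v,b]),\qquad M_2=\kk\langle c,w\rangle/([c,w])
\]
over $M_0=\kk[z_P]\otimes\kk[T]$, where $(z_P,T)$ maps to $(v+q,q^2)$ and to $(w+c,w^2)$. The map $M_0\to M_2$ is injective, since $(w+c)^2=w^2+c^2$ and $w^2$ are algebraically independent in the domain $M_2$. The map $M_0\to M_1$ is injective for the same reason, after setting $a=q$ and $b=0$.

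Substitute $q=q'+a$ in $M_1$ and use the order $a>b>v>q'$. The leading words of the relations become $aq',av,bv$, which have no overlaps. So $M_1$ has global dimension $2$. Proposition~\ref{MV} now gives the vanishing for $R_P$, and
\[
1/\Hilb_{R_P}=(1-4t+3t^2)+(1-t)^2-(1-t)(1-t^2)=1-5t+5t^2-t^3.
\]

Since $T=w^2$ commutes with $c$, the map $S_P\to R_P$ is defined. To prove that it is injective, order words by length, then by the number of letters $v$, then lexicographically with $v>q>c>a>b$. The following elements vanish in $R_P$:
\begin{gather*}
q^2-T,\quad [q,T],\quad [c,T],\quad [v,a],\quad[v,b],\quad[c,v+q-c],\\
v^2+[v,q]-c^2,\quad [[v,q]-c^2,a],\quad [[v,q]-c^2,b].
\end{gather*}
The last two vanish because $v^2$ commutes with $a$ and $b$. The leading words are
\[
qq,\quad qaa,\quad caa,\quad va,\quad vb,\quad vc,\quad vv,\quad vqa,\quad vqb.
\]
The words containing none of these span $R_P$. Let $f$ be their generating series, and $f_y$ that of those beginning with $y$. Then
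\begin{gather*}
f_a=f_b=tf,\qquad f_c=t(1-t^2)f,\qquad f_q=t(f-f_q-t^2f),\\
f_v=t\big(1+f_q-t^2(1-t)f-t^2f\big).
\end{gather*}
Since $f=1+\sum_yf_y$, we obtain $f=(1+t)/(1-4t+4t^3-t^4)=\Hilb_{R_P}$. These words are therefore a basis of $R_P$. Those without $v$ span $S_P$, because the first three relations hold there. This proves injectivity.
\end{proof}

\subsection{Comparison with the holonomy algebra}

For $S\subset\Pl$ define a Hopf algebra $B_S$ with one generator $g_i$ for each plane. If $i\in S$, then $g_i=z_i$ has weight $1$ and we put $t_i=z_i^2$. Otherwise $g_i=t_i$ has weight $2$. The relations are $[g_i,g_j]$ for the nodes $\{i,j\}$, and $[g_l,t_i+t_j]$ for the forks $(i,j;l)$. Thus $B_\emptyset=B$.

These relations give a basis of $\Tor_2^{B_S}$. Indeed, fix a marked point and kill the generators of all planes not passing through it. Every relation then vanishes identically, except the one attached to this point.

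\begin{prop}\label{core}
The algebra $C$ is Koszul if and only if $\gldim B_\Pl\leq2$.
\end{prop}

\begin{proof}
We construct $R$ from $B_\Pl$ by pushouts. For each line $Q$, amalgamate with $\kk[z_Q]$ over $\kk[z_i^2+z_j^2]$. This is a polynomial subalgebra, as one sees by killing all generators of $B_\Pl$ except $z_i$. Then, for each fork $P$, amalgamate with $R_P$ over $S_P$.

We must check that $S_P$ embeds in each intermediate algebra. Two distinct forks have in common no plane, one plane, or their pair of twins. In each case one checks on the relations that $z_F\mapsto z_{F\wedge P}$, with $z_{\zero}=0$, defines a homomorphism $R\to R_P$. The composite $S_P\to R\to R_P$ is the injection of Lemma~\ref{fork}, which gives the required embeddings.

By Proposition~\ref{MV} and Lemma~\ref{fork}, $\Tor^R$ and $\Tor^{B_\Pl}$ agree in weights at least $4$. Moreover $(\Tor_3^{B_\Pl})_3=0$. Indeed, it is dual to the weight $3$ part of the quadratic dual of $B_\Pl$, which has a basis indexed by the triangles in the graph of nodes.

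If $C$ is Koszul then so is $R$, and these two facts give $\Tor_3^{B_\Pl}=0$.

Conversely, suppose that $\gldim B_\Pl\leq2$. Then $\Tor^R$ vanishes in weights at least $4$. As $R$ is quadratic, it is Koszul, and $R^!$ vanishes in weights at least $4$. The natural surjection $R^!\to C$ is bijective in weights at most $2$. Let $e$ be the number of forks. The coefficient of $t^3$ in $1/\Hilb_{B_\Pl}$ is $e$. The lines do not change it, and each fork changes it by $-2$. So $\dim R^!_3=e=\dim C_3$. Hence $C=R^!$ is Koszul.
\end{proof}

\begin{prop}\label{roots}
The condition $\gldim B_S\leq2$ does not depend on $S$.
\end{prop}

\begin{proof}
Let $l\notin S$ and $S'=S\cup\{l\}$. List as $n_1,\dots,n_r$ the elements $g_i$ for nodes $\{i,l\}$ and $t_i+t_j$ for forks $(i,j;l)$. They involve pairwise disjoint sets of planes, none containing $l$. Let $N$ be the free algebra on symbols $n_1,\dots,n_r$. Then $B_{S'}$ is the pushout of
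\[
B_S\longleftarrow N\otimes\kk[t_l]\longrightarrow N\otimes\kk[z_l].
\]

Let $M$ be either $B_S$ or $B_{S'}$, and suppose that $\gldim M\leq2$. We claim that $N\otimes\kk[g_l]\to M$ is injective. Let $\overline N$ be the image of $N$, let $\Delta$ be the coproduct, and let $\pi\colon M\to\kk[g_l]$ kill the other generators. For $m_0,\dots,m_s\in\overline N$, the component of $(1\otimes\pi)\Delta(\sum_k m_kg_l^k)$ in $M\otimes g_l^s$ is $m_s\otimes g_l^s$. So $\overline N\otimes\kk[g_l]$ is a Hopf subalgebra of $M$. It follows that $\gldim\overline N\leq1$, and $\overline N$ is free.

The $n_k$ generate $\overline N$ minimally: if $i$ occurs in $n_k$, the projection $M\to\kk[g_i]$ kills all of them except $n_k$. Hence $\overline N=N$, which proves the claim.

In both cases it follows that $N\otimes\kk[t_l]\to B_S$ is injective. Proposition~\ref{MV} then gives an exact sequence
\[
0\to\Tor_3^{B_S}\to\Tor_3^{B_{S'}}\to\Tor_2^{N\otimes\kk[t_l]}\to\Tor_2^{B_S}\oplus\Tor_2^{N\otimes\kk[z_l]}.
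\]
The last map is injective, since the relations $[t_l,n_k]$ are part of a basis of $\Tor_2^{B_S}$. So both groups $\Tor_3$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Apply Lemma~\ref{lift} to the completed configuration, and combine Propositions~\ref{reduction}, \ref{core} and~\ref{roots}. The construction does not depend on $\kk$. If $\Pl$ is defined over $\Q$, all choices can be made over $\Q$. The properties required of them can be tested by linear algebra, so they can be found by enumeration.
\end{proof}

\section{Application to Post's correspondence problem}\label{secpost}

An instance of Post's problem consists of finite sets $I,\Sigma$ and two monoid morphisms $\theta_+,\theta_-\colon I^*\to\Sigma^*$ sending letters to nonempty words. A solution is a nonempty word $w$ with $\theta_+(w)=\theta_-(w)$. The existence of a solution is undecidable \cite{Post}. We translate it into the existence of a cycle for a reversible machine, and then into the existence of a syzygy for a holonomy algebra.

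\subsection{Reversible machines}

\begin{madef}
Let $\Omega$ be a finite alphabet and $\mathsf S$ a finite set of states. A \emph{port} is a word $sa$ or $as$ with $s\in\mathsf S$ and $a\in\Omega$. A \emph{machine} is a set of disjoint unordered pairs of ports, called \emph{rules}. A \emph{position} is a word $usv$ with $u,v\in\Omega^*$ and $s\in\mathsf S$. We join two positions by an edge for each way of passing from one to the other by exchanging the two ports of a rule.
\end{madef}

A position has at most two edges, one using its left port and one using its right port. A \emph{cycle} of the machine is a cycle of this multigraph. We think of the state as a head moving along a tape.

\begin{lemma}\label{machine}
From an instance of Post's problem one can compute a machine which has a cycle if and only if the instance has a solution.
\end{lemma}

\begin{proof}
Let $I_0$ be a second copy of $I$, to which we extend $\theta_\pm$. The \emph{plain} letters are those of $\Sigma\sqcup I\sqcup I_0$. The alphabet also contains a pebble $\bullet$, an end sign $\#$, and a letter $j'$ for each $j\in I\sqcup I_0$.

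There are two modes $\epsilon=\pm$, with disjoint sets of states. Omitting $\epsilon$ from the states and writing $\theta_\epsilon(j)=a_1\cdots a_m$, each mode has the following rules, for $j\in I\sqcup I_0$ and $c$ plain:
\begin{align*}
\tau\,j&\leftrightarrow\lambda_j\,j'\quad(j\in I\text{ only}),& c\,\lambda_j&\leftrightarrow\lambda_j\,c,\\
\bullet\,\lambda_j&\leftrightarrow\sigma_{j,1}\,a_1,& a_k\,\sigma_{j,k}&\leftrightarrow\sigma_{j,k+1}\,a_{k+1}\quad(k<m),\\
a_m\,\sigma_{j,m}&\leftrightarrow\bullet\,\rho_j,&\rho_j\,c&\leftrightarrow c\,\rho_j,\\
\rho_j\,j'&\leftrightarrow j\,\tau.
\end{align*}
The modes are linked by the rules $\tau^+\#\leftrightarrow\tau^-\#$ and $\lambda_j^-j'\leftrightarrow\lambda_j^+j'$ for $j\in I_0$. No port occurs twice.

Orient the linking rules and the rules of mode $+$ from left to right, and the rules of mode $-$ from right to left. At each state, the ports on one side are then incoming and those on the other side are outgoing. So every cycle is directed.

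Starting from the port $\lambda_jj'$ in mode $+$, the machine either stops or performs a \emph{round}
\[
u\,\overline{\theta_\epsilon(j)}\bullet y\,\lambda_j\,j'\,v\quad\longleftrightarrow\quad u\bullet\overline{\theta_\epsilon(j)}\,y\,j\,\tau\,v
\]
from left to right. Here $y$ is a plain word and the bar denotes reversal. Starting from $j\tau$ in mode $-$, it either stops or performs a round from right to left.

A cycle cannot stay in one state, since the head would then move in a fixed direction. So it consists of rounds, joined by the first rule or by linking rules. Successive rounds treat successive cells, from left to right in mode $+$ and from right to left in mode $-$. Hence both modes occur.

A maximal phase in mode $+$ runs over a word $w\in I_0I^*$ followed by $\#$. It moves the nearest pebble on the left of $w$ leftwards across $\overline{\theta_+(w)}$. It leaves $w$ in place, so the next phase runs back over $w$, and moves the same pebble rightwards across $\overline{\theta_-(w)}$. All later pairs of phases use the same $w$ and displace this pebble by the same amount. On a cycle this amount is zero, so $\theta_+(w)=\theta_-(w)$.

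Conversely, a solution $w=j_1\cdots j_n$, with $j_1$ taken in $I_0$, gives a cycle through the position $\overline{\theta_+(w)}\bullet\lambda^+_{j_1}j_1'j_2\cdots j_n\#$.
\end{proof}

\subsection{The configuration of a machine}

Fix a machine. We describe a marked configuration abstractly. Its planes are of two kinds, \emph{letters} and \emph{registers}, and each letter has a side, left or right.

There are \emph{tape letters} $a^L,a^R$ for $a\in\Omega$, and \emph{head letters} $s^L,s^R$ for $s\in\mathsf S$. To the port $sa$ we attach the pair $(s^L,a^R)$, and to the port $as$ the pair $(s^R,a^L)$. For each rule we form a sequence
\[
c_0,c_1,\dots,c_{\ell-1},c_\ell
\]
of letters on alternating sides. Here $(c_0,c_1)$ and $(c_\ell,c_{\ell-1})$ are the pairs attached to its two ports, and $c_2,\dots,c_{\ell-2}$ are new \emph{auxiliary letters}. We take $\ell=12$ if the two head letters are on the same side, and $\ell=13$ otherwise. Thus $\ell$ is odd exactly when the rule moves the head.

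There is a register $r_0$, and a register $r_\beta$ for each tape or auxiliary letter $\beta$. The marked nodes are all the $\{a^L,b^R\}$ with $a,b\in\Omega$, and all the $\{c_k,c_{k+1}\}$. The marked forks are of three types:
\[
\mathrm{(H)}\ \ (s^L,s^R;r_0),\qquad \mathrm{(A)}\ \ (r_0,r_\beta;\beta),\qquad \mathrm{(B)}\ \ (c_{k-1},c_{k+1};r_{c_k})\quad(0<k<\ell).
\]
Every node joins a left letter to a right letter, so the graph of nodes has no triangle. Since distinct rules have distinct ports, we also have:
\begin{equation}\label{unique}
\text{a given letter and a given register lie together in at most one marked fork.}
\end{equation}

\begin{prop}\label{syzygy}
The holonomy algebra of these data has global dimension at most $2$ if and only if the machine has no cycle.
\end{prop}

\begin{proof}
In this proof each generator of $B$ has degree $1$. Let $\mathbb M$ be the monoid generated by the letters, in which two letters commute when they form a marked node, and let $U=\kk[\mathbb M]$. We use the standard properties of such monoids \cite{CF}. The monoid is cancellative. If an element can end in two different letters $\alpha,\beta$, then these commute and the element has the form $f\alpha\beta$. As there are no triangles, an element has at most two last letters, and
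\[
1/\Hilb_U=1-\#\{\text{letters}\}\,t+\#\{\text{nodes}\}\,t^2.
\]

\medskip\noindent\textbf{Step 1: a matrix over $U$.}
Each fork relation is the bracket of a sum of letters with a sum of registers. Consider the map of free left $U$-modules
\[
\partial\colon U(-2)^{\{\text{forks}\}}\to U(-1)^{\{\text{registers}\}},\qquad P\mapsto\Big(\sum_{\text{letters }\alpha\text{ of }P}\alpha\Big)\Big(\sum_{\text{registers }r\text{ of }P}r\Big).
\]
Let $K$ be its kernel and $N$ its cokernel. View $U$ as an enveloping algebra, acting by derivations on the tensor algebra $T(N)$. The semidirect product $T(N)\rtimes U$ has the same presentation as $B$. So $\Hilb_B=\Hilb_U/(1-\Hilb_N)$, which gives
\[
1/\Hilb_B=1-\#\{\text{planes}\}\,t+\#\{\text{marked points}\}\,t^2-\Hilb_K/\Hilb_U.
\]
The presentation of $B$ is minimal. Hence $\gldim B\leq2$ if and only if $K=0$.

In monomial bases, $\partial$ is the unsigned incidence matrix of a graph $\Gamma$. Its vertices are the pairs $(w,r)$ with $w\in\mathbb M$ and $r$ a register. Its edges are the pairs $(f,P)$ with $f\in\mathbb M$ and $P$ a fork. The support of a nonzero element of $K$ contains a cycle. Conversely, a cycle of even length gives a nonzero element of $K$, by alternating signs.

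\medskip\noindent\textbf{Step 2: from the machine to $\Gamma$.}
An edge $(f,P)$ at the vertex $(f\alpha,r)$ is said to \emph{use} the last letter $\alpha$. By \eqref{unique} and cancellation, different edges at a vertex use different letters. So all degrees in $\Gamma$ are at most $2$.

For a rule, an index $0<k<\ell$ and $f\in\mathbb M$, there is a path with edges of types A, B, A:
\begin{equation}\label{ABA}
(fc_{k-1}c_k,r_0),\quad(fc_{k-1}c_k,r_{c_k}),\quad(fc_kc_{k+1},r_{c_k}),\quad(fc_kc_{k+1},r_0).
\end{equation}
Concatenating these gives a \emph{rule path} of length $3(\ell-1)$, from $(fc_1c_0,r_0)$ to $(fc_{\ell-1}c_\ell,r_0)$.

Encode a position $usv$ by the H-edge joining $(fs^L,r_0)$ to $(fs^R,r_0)$, where $f=u^L\overline v^R$. If two positions differ by a rule, their H-edges are joined by a rule path. It is attached at the end $s^L$ when the right port is used, and at the end $s^R$ when the left port is used. So a cycle of the machine gives a cycle of $\Gamma$. Each rule contributes $1+3(\ell-1)\equiv\ell\pmod2$ edges. The head moves an even number of times, so this cycle has even length, and $K\neq0$.

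\medskip\noindent\textbf{Step 3: from $\Gamma$ to the machine.}
Consider a cycle of $\Gamma$. At each of its vertices, the two edges use letters forming a node, hence letters on opposite sides. At a vertex $(w,r_\beta)$, the B-edges use letters on the side opposite to $\beta$. So one edge there has type A and the other has type B. The cycle therefore consists of H-edges and paths \eqref{ABA}.

After the path \eqref{ABA}, the next edge must use $c_{k+1}$. If $k+1=\ell$, it is an H-edge. Otherwise it leads to the register $r_{c_{k+1}}$, where the following edge must use $c_k$. By \eqref{unique} we are then on the path \eqref{ABA} for $k+1$ and the same rule. The same argument applies in the other direction. Two H-edges are never adjacent, since two head letters never form a node. So the cycle alternates between H-edges and rule paths.

To the H-edge between $(fs^L,r_0)$ and $(fs^R,r_0)$ assign the position $usv$, where $u$ and $\overline v$ are the sequences of left and of right letters of $f$. Any letter of $f$ which is not a tape letter is read as a fixed element of $\Omega$. Consecutive H-edges give positions which differ by a rule, and each position is entered and left through opposite ports. This is a closed walk without backtracking, so the machine has a cycle.
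\end{proof}

\subsection{Realization over the rationals}

\begin{prop}\label{realize}
The data of the previous subsection are realized by a marked configuration defined over $\Q$.
\end{prop}

\begin{proof}
Here ``node'' and ``fork'' refer to the prescribed pairs and triples. Consider the \emph{twin graph}, whose edges are the $\{s^L,s^R\}$, the $\{r_0,r_\beta\}$ and the $\{c_{k-1},c_{k+1}\}$. It never joins a letter to a register. Each rule contributes two chains of at least five edges, so there is no cycle of length less than $5$.

The two letters of a node are not twins and have no common twin. Indeed, only the edges $\{s^L,s^R\}$ change side, a head letter forms nodes only with tape letters, and the twins of tape letters are auxiliary.

We use the following construction. Given planes $\Theta,\Theta'$ meeting in a single point $b$, let $Z$ be spanned by a general line of $\Theta$ through $b$ and a general line of $\Theta'$ through $b$. With respect to any finite collection of subspaces given in advance:
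\begin{itemize}
\item[$(*)$] $Z$ meets each plane other than $\Theta,\Theta'$ in a single point. It meets each point or line at most in $b$, except for lines contained in $\Theta$ or $\Theta'$.
\end{itemize}
To see this, project from $b$. Then $Z$ becomes a general transversal to two skew lines of $\PP^3$. Such a transversal lies in no given plane, contains no given point, and meets no given line other than these two.

\medskip\noindent\textbf{Step 1: all planes except the registers of auxiliary letters.}
We place the planes one at a time, keeping three properties.
\begin{enumerate}
\item[(i)] Twins meet in a line, and other pairs meet in a point.
\item[(ii)] No point lies on four planes. Three planes with a common point form a fork or a path in the twin graph.
\item[(iii)] If the three planes of a fork are placed, they have a common point.
\end{enumerate}
First take general planes for $r_0$, the tape letters and the $s^L$. Next place the $s^R$, the registers of tape letters, and the letters $c_2,c_{\ell-2}$ of each rule. Each of these has one twin already placed and completes one fork. Then place the other auxiliary letters in order along their chains. They complete no fork, and they have one twin already placed, except for the last letter of each chain, which has two.

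Let $Z$ be the plane to be placed. We apply the construction above as follows.
\begin{itemize}
\item Suppose that $Z$ has one placed twin $\Theta$. If it completes a fork $(\Theta,Z;\Xi)$, take $b=\Theta\cap\Xi$. By (ii) and \eqref{unique}, no other placed plane contains $b$. If it completes no fork, take $b$ general in $\Theta$. In both cases let $\Theta'$ be a general plane through $b$.
\item Suppose that $Z$ has two placed twins $\Theta,\Theta'$. Take $b=\Theta\cap\Theta'$. No other placed plane contains $b$, by (ii) and the absence of cycles of length $3$ and $4$.
\end{itemize}
Properties (i) and (iii) hold, and so does (ii) at $b$. Let $y\neq b$ be a point of $Z$ on two older planes. By $(*)$ these two meet in a line contained in a placed twin of $Z$. So they are twins, and one of them is a twin of $Z$, since there are no triangles. For the same reason no third older plane contains $y$. Hence (ii) holds at $y$.

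\medskip\noindent\textbf{Step 2: the remaining registers.}
Let $\beta=c_k$ be auxiliary. By (ii), the point $b=r_0\cap\beta$ lies on no other plane of Step 1, and the line $\Lambda=c_{k-1}\cap c_{k+1}$ misses $r_0$. By (i), $\Lambda$ lies in no third plane of Step 1. Construct $r_\beta$ from $\Theta=r_0$ and $\Theta'=\langle b,\Lambda\rangle$, which meet only in $b$.

The plane $r_\beta$ meets $r_0$ in a line through $b$, meets $\Lambda$ in a general point, and meets each of $c_{k-1},c_k,c_{k+1}$ in a single point. This gives its two forks. By $(*)$ we can place these registers successively so that each avoids all other marked points already determined, including the points $r_0\cap\beta'$ for $\beta'\neq\beta$, and contains none of the lines $\Lambda$. Each fork then lies on exactly three planes.

Finally, the point of a node lies on no third plane of Step 1, by (ii) and the remark on twins at the start of the proof. It is avoided in Step 2. All general choices were made in varieties which are rational over $\Q$, so they can be made over $\Q$.
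\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d=4$. From the instance, compute the machine of Lemma~\ref{machine}. By Proposition~\ref{realize}, enumerating families of rational planes eventually yields a realization of its marked configuration. Theorem~\ref{criterion} then gives a hyperplane arrangement. By Proposition~\ref{syzygy} and Lemma~\ref{machine}, its algebra is Koszul over a given field if and only if the instance has no solution.

To pass from $\PP^d$ to $\PP^{d+1}$, take the cones over all the hyperplanes with a common vertex, and add $d+3$ general hyperplanes. Every circuit containing a new hyperplane is spanning. So the irreducible flats are the new hyperplanes, the cones over the old irreducible flats, and $\emptyset$. The new compactification is thus the pullback, to the old one, of the $\PP^1$-bundle over $\PP^d$ obtained by blowing up the vertex. If $A$ is the old algebra and $\eta$ its hyperplane class, the new algebra is
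\[
A'=A[y]/(y^2-\eta y).
\]
If $A$ is Koszul, so is $A'$, as a quotient of $A[y]$ by a regular quadric. If $A'$ is Koszul, so is its retract $A$.
\end{proof}

\section{Further considerations}\label{secfurther}

\subsection{Consequences of undecidability}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $A=\Co(X;\Q)$. In each weight the bar complex of $A$ is a computable finite complex. So one can decide whether $A$ is $n$-Koszul, and the non-Koszul cases are recursively enumerable. A computable bound as in (1) would therefore contradict Theorem~\ref{main}.

For the same reason the Koszul cases are not recursively enumerable, which is the first half of (2). A failure of Koszulness is witnessed by a finite computation, so it is provable in ZFC. If ZFC is consistent, provability of Koszulness in ZFC is thus a recursively enumerable sufficient condition. This gives the second half.

The variety $X$ is simply connected, and it is formal by \cite{DGMS}. Hence $\mathrm H_*(\Omega X;\Q)$ is the algebra $\mathrm{Ext}_A(\Q,\Q)$, with the weight $j$ part of $\mathrm{Ext}^i$ in degree $2j-i$. It is also the enveloping algebra of $\pi_*(\Omega X)\otimes\Q$ \cite{MiMo}. It is generated in degree $1$ exactly when $A$ is Koszul \cite{PoPo}, which proves (3).
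\end{proof}

Part (2) applies in particular to the existence of a quadratic Gr\"obner basis after a rational change of coordinates, and to the existence of a finite Koszul filtration. These are the methods behind the positive results of \cite{Dotsenko,Coron} and \cite{MM}.

\subsection{Restricted classes of built lattices}

Quadraticity of these finite-dimensional algebras is decidable, so Koszulness remains undecidable among the quadratic ones. Our construction does not address built lattices with a flag nested set complex, because the general hyperplanes of Lemma~\ref{lift} destroy flagness. It also says nothing in dimension $3$, since nodes and forks require two subspaces of codimension $2$ to meet transversally. Finally, the arrangements we produce are large and have no prescribed symmetry. Theorem~\ref{main} thus leaves room for classifications within structured families, such as graphic or reflection arrangements.

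\end{document}
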